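# Reconstruction from Two Deletions with Two Reads and Asymptotically Optimal Redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to first order, the redundancy needed to recover a string of length $n$ from any fixed number $N\ge2$ of distinct reads, each affected by two deletions, or each by two insertions. It is $(1+o(1))\log n$ bits over every fixed alphabet. The best known coefficients for $N=2,3,4$ were $3,3,2$. For every fixed number of deletions or insertions, we find the asymptotically exact range of $N$ in which the optimal coefficient is $1$. We also find the least such $N$ for two channels with mixed errors. Finally, we show that three deletions can be corrected from a single read with redundancy $(4+o(1))\log n$, where the best known coefficient was $5$. The proofs map a typical set of strings to integer vectors, on which every error acts locally.

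## I. Introduction

A DNA storage system keeps many copies of each strand, and sequencing returns several of them, each with its own errors. A decoder that sees several distinct reads should need less redundancy than one that sees a single read. Levenshtein's reconstruction model [10] makes this precise: $N$ distinct reads always identify a code-word exactly when the error balls of any two code-words share fewer than $N$ elements.

For uniform tandem duplications, the trade-off between redundancy and reads was found by Yehezkeally and Schwartz [20]. They restrict attention to a typical set, and map the strings that share a duplication root to vectors of integers. An error changes one coordinate, the common outputs of several strings are the descendants of their coordinatewise supremum, and the question becomes one about integer vectors. In their setting, a second read is worth one unit of minimum distance.

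Deletions and insertions are harder to treat in this way. They preserve no root that could supply coordinates, and two strings may have several longest common subsequences. Even for two deletions, the leading term of the optimal redundancy has been open for two, three and four reads [17], [18].

This paper carries the approach of [20] over to these channels and settles that problem. We show that, at a cost of $O(\log\log n)$ bits, typical strings can be assigned *reference strings* that play the role of roots. A code on the resulting integer vectors then makes the infimum, or supremum, of any two confusable code-words unique.

Section II states the results and compares them with earlier work, and Section III fixes notation. Section IV builds the typical set and its embedding. Section V derives the trade-off between reads and redundancy, and Section VI treats three deletions with a single read.

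## II. Related works and main contribution

Codes designed for a prescribed number of reads were studied by Cai et al. [5] for one edit, by Chrisnata et al. [6] for two deletions, and by Ye et al. [19] for two insertions. Sun and Ge [18, Problem 1] ask for their optimal redundancy under $t$ deletions or $t$ insertions. For $t=2$, the best previous bounds are theirs [17], [18]. The coefficients of $\log n$ compare as follows.

| Number of reads | 2 | 3 | 4 | fixed $N\ge5$ |
|---|---|---|---|---|
| Lower bound | 1 | 1 | 1 | 1 |
| Upper bound of [17], [18] | 3 | 3 | 2 | 1 |
| This paper | 1 | 1 | 1 | 1 |

Our main contribution (Corollary 15) is that, for every fixed $N\ge 2$, the optimal redundancy is

$$\log n+O\big(\sqrt{\log n\,\log\log n}\big).$$

For $N\ge5$, the remainder $O(\log\log n)$ of [18] is smaller than ours.

For larger $t$, the number of reads that suffices for every code of a given distance was studied in [8], [15], [16]. We optimize over the code instead. Theorem 14 locates both ends of the range of $N$ in which the optimal coefficient is $1$, including their leading constants.

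Codes for one deletion and one substitution with constantly many reads were constructed in [11]. Theorem 16 shows that coefficient $1$ is attainable for this channel exactly when the fixed number of reads is at least three. For two arbitrary edits, the threshold is seven.

With a single read, Levenshtein [9] placed the coefficient for $t$ deletions between $t$ and $2t$. Alon et al. [1] improved the lower-order term of the upper bound. En Gad [7] recently reduced its coefficient to $2t-1$, leaving open whether this is optimal. For $t=3$, Theorem 17 reduces it from $5$ to $4$. We do not close the remaining gap to $3$.

Besides the outline taken from [20], we use several known ideas.

- Strings without long repeats serve as the typical set in [1], [7].
- References are selected by a form of the random low-diameter decompositions of [12], [14].
- Cutting a string into blocks and hashing them appears in [4], and decompositions that are stable under edits appear in [3]. Here the *indices* of the blocks are stable too, under all error patterns simultaneously.
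- Lemma 8 rests on Behrend's convexity argument [2]. Yekhanin [21] used that argument to obtain Hamming distance four with coefficient $1$, and we extend this from single coordinates to short bursts.

All our upper bounds are existential. Finding efficient encoders and decoders with these parameters is a natural next problem.

## III. Preliminaries

Fix an alphabet $\Sigma$ of size $q\ge2$. Logarithms are binary, and $n$ is sufficiently large. Implied constants may depend on any fixed parameter. We abbreviate $\eta\triangleq\sqrt{\log n\log\log n}$. The substring of $x$ in positions $a+1,\dots,a'$ is denoted $x(a,a']$.

An *edit* is an insertion, deletion or substitution of one symbol, and $d$ is the edit distance. An *$\ell$-edit* replaces $uvw$ by $uv'w$, where $|v|,|v'|\le\ell$. It moves a string by distance at most $\ell$.

An *alignment* of $x$ and $z$ is a sequence of columns in $(\Sigma\cup\{-\})^2\setminus\{(-,-)\}$ whose two rows spell $x$ and $z$ once blanks are dropped. A column with equal entries is a *match*, and any other column is a *defect*. The least possible number of defects is $d(x,z)$.

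**Definition 1.** Let $\mathcal B(x)$ be the set of outputs of a channel on input $x$. The *uncertainty* of $C\subseteq\Sigma^n$ is

$$\nu(C,\mathcal B)\triangleq\max_{x\ne x'\in C}|\mathcal B(x)\cap\mathcal B(x')|,$$

and its *redundancy* is $n\log q-\log|C|$. We denote by $\rho(n,N,\mathcal B)$ the least redundancy of a code with $\nu(C,\mathcal B)<N$.

Let $D^t(x)$ and $I^t(x)$ be the sets of strings obtained from $x$ by exactly $t$ deletions and exactly $t$ insertions, respectively. If $x\in\Sigma^n$ has $r$ runs, then [9], [10]

$$\binom{r-t+1}{t}\le|D^t(x)|\le\binom{r+t-1}{t},\qquad |I^t(x)|=\sum_{i=0}^t\binom{n+t}{i}(q-1)^i .$$

Call $x\in\Sigma^n$ *balanced* if $|r-\frac{q-1}{q}n|\le n^{3/4}$. For uniform $x$, the variable $r-1$ is binomial, so by Hoeffding's inequality at most $2\exp(-\sqrt n)\,q^n$ strings are unbalanced. For $B\in\{D,I\}$, put

$$V_t\triangleq\frac{(\kappa n)^t}{t!},\qquad \kappa\triangleq\begin{cases}(q-1)/q,&B=D;\\ q-1,&B=I.\end{cases}$$

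For fixed $t$, uniformly over all $y$ within a fixed distance of a balanced string,

$$|B^t(y)|=(1+o(1))V_t. \tag{1}$$

We shall need two elementary facts about alignments.

**Lemma 2.** *Suppose $d(x,y)\le f$.*

1. *For every substring $x(a,a']$ there is a substring $y(c,c']$ within distance $f$ of it, with $|a-c|,|a'-c'|\le f$.*
2. *If $|x|\ge(f+1)k$, then $x$ and $y$ share a substring of length $k$.*

*Proof.* Take an optimal alignment. For the first part, cut it after $a$ symbols of $x$ and after $a'$ symbols of $x$. For the second, among $f+1$ disjoint substrings of $x$ of length $k$, one spans no defect. ∎

## IV. Typical set

Fix an integer $s\ge1$, which will bound the distance between the strings we compare. Set

$$k\triangleq\lceil3\log n\rceil,\qquad \Lambda\triangleq3k^2,\qquad b\triangleq40\Lambda,\qquad \lambda\triangleq12q\Lambda .$$

**Definition 3.** Let $\mathrm{Typ}^n$ be the set of balanced strings in $\Sigma^n$ in which no substring of length $k$ appears twice. A string $z\in\Sigma^*$ is a *reference* for $x\in\Sigma^n$ if some alignment of $x$ and $z$ has at most $k$ defects in every $2\Lambda$ consecutive columns.

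In a uniform string, the length-$k$ substrings at two given distinct positions agree with probability $q^{-k}\le n^{-3}$. Hence $|\mathrm{Typ}^n|=(1-o(1))q^n$.

Confusable strings in a duplication channel have the same root. The next lemma gives references the same property, on a large part of $\mathrm{Typ}^n$.

**Lemma 4.** *There are a set $T\subseteq\mathrm{Typ}^n$ with $|T|\ge q^n/(2\lambda^s)$, and a reference $z(x)$ for each $x\in T$, such that*

$$x,x'\in T,\quad d(x,x')\le s\quad\Longrightarrow\quad z(x)=z(x').$$

*Proof.* For $x\in\Sigma^n$, let $W_x\triangleq\sum_{z\in\Sigma^*}\lambda^{-d(x,z)}$. This sum converges, since $d(x,z)\ge|z|-n$ and $\lambda>q$. We show in the Appendix that

$$\sum_{z\text{ not a reference for }x}\lambda^{-d(x,z)}\le 3n^{-2}\,W_x. \tag{2}$$

Let $(E_z)_{z\in\Sigma^*}$ be independent exponential random variables of rate $1$. Say that $x$ *selects* $z$ if

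$$\lambda^{s+d(x,z)}E_z<\lambda^{d(x,z')}E_{z'}\qquad\text{for all }z'\ne z. \tag{3}$$

A string selects at most one $z$. The left side of (3) is exponential with rate $\lambda^{-s-d(x,z)}$. The infimum of the right sides is an independent exponential with rate $W_x-\lambda^{-d(x,z)}$. Therefore $x$ selects $z$ with probability

$$\frac{\lambda^{-s-d(x,z)}}{\lambda^{-s-d(x,z)}+W_x-\lambda^{-d(x,z)}}\ \ge\ \lambda^{-s}\,\frac{\lambda^{-d(x,z)}}{W_x}.$$

By (2), $x$ selects one of its references with probability at least $(1-3n^{-2})\lambda^{-s}$. Let $T$ consist of the strings of $\mathrm{Typ}^n$ that do so, and let $z(x)$ be the selected string. Fix an outcome, with all $E_z$ positive, in which $|T|$ is at least its expectation. Then $|T|\ge q^n/(2\lambda^s)$.

Suppose that $x$ selects $z$ and $x'$ selects $z'\ne z$. Multiplying the two corresponding instances of (3), and then using the triangle inequality, gives

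$$2s+d(x,z)+d(x',z')<d(x,z')+d(x',z)\le2d(x,x')+d(x',z')+d(x,z).$$

Thus $d(x,x')>s$. ∎

We now use references to define coordinates. Let $x\in T$, $z=z(x)$ and $M\triangleq\lfloor|z|/b\rfloor$. For $1\le j<M$, the $j$th *marker* is $\mu_j\triangleq z(jb,jb+\Lambda]$.

An *occurrence* of $\mu_j$ in a string $y$ is an interval $(a,a']$ with $d(y(a,a'],\mu_j)\le k+s$. Let $c_j(y)$ be the least $a$ among these occurrences, and put $c_0(y)\triangleq0$ and $c_M(y)\triangleq|y|$. The *blocks* of $y$ are

$$y[i]\triangleq y\big(c_{i-1}(y),c_i(y)\big],\qquad 1\le i\le M.$$

This definition depends only on $y$ and $z$. In particular, strings of $T$ within distance $s$ of each other induce the same blocks on $y$.

**Lemma 5.** *Let $x\in T$.*

1. *If $d(x,y)\le s$, then the blocks of $y$ are well defined, each has length at most $5b$, and their concatenation is $y$.*
2. *One can assign to each integer $p$ a pair of consecutive block indices $J(p)$, called its site, with the following property. If $y=uvw$ and $y'=uv'w$ are both within distance $s$ of $x$, with $|v|,|v'|\le\Lambda$ and $\big||u|-p\big|\le\Lambda$, then $y[i]=y'[i]$ for all $i\notin J(p)$.*
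3. *Each pair is the site of $O(b)$ integers in $[0,n]$.*

*Proof.* Fix an alignment of $x$ and $z$ as in Definition 3. For every integer $i\geq 1$, any $2\Lambda i$ consecutive columns contain more than $\Lambda i$ matches. Consequently, a stretch of columns holding at most $\Lambda i$ symbols of $z$ has fewer than $2\Lambda i$ columns. It also follows that $n/2-\Lambda\le|z|\le 2n+2\Lambda$, so $2\le M\le n$.

For $1\le j<M$, let $p_j$ be the number of symbols of $x$ before the column in which $\mu_j$ begins. The preceding observations give

$$20\Lambda\le p_{j+1}-p_j\le2b,\qquad p_1\le2b,\qquad n-p_{M-1}\le4b. \tag{4}$$

The marker $\mu_j$ spans fewer than $2\Lambda$ columns. It is therefore aligned with a substring $X_j=x(p_j,p_j+\Lambda_j]$ satisfying $d(X_j,\mu_j)\le k$ and $|\Lambda_j-\Lambda|\le k$.

Let $d(x,y)\le s$. Applying Lemma 2(1) to $X_j$ shows that $\mu_j$ has an occurrence in $y$. We claim that

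$$\text{every occurrence of }\mu_j\text{ in }y\text{ lies in }(p_j-5\Lambda,\ p_j+5\Lambda]. \tag{5}$$

Given an occurrence, Lemma 2(1) yields a substring $X$ of $x$ whose endpoints are within $s$ of those of the occurrence, and for which $d(X,X_j)\le2k+2s$. We have $|X_j|\ge\Lambda-k\ge(2k+2s+1)k$, so by Lemma 2(2), $X$ and $X_j$ share a substring of length $k$. That substring appears only once in $x$, so $X$ and $X_j$ overlap in $x$. Both have length at most $2\Lambda$, which proves (5). Part 1 follows from (4) and (5).

Given $p$, choose $j$ so that $p_j$ is nearest to $p$, and set $J(p)\triangleq\{j,j+1\}$. Part 3 follows from (4).

For part 2, first let $1\le i<j$. Then $p_i\le p-10\Lambda$ by (4). By (5), all occurrences of $\mu_i$ in either $y$ or $y'$ lie in the common prefix $u$. Similarly, if $j<i<M$, then $p_i\ge p+10\Lambda$, and all occurrences lie in the common suffix $w$. Hence the cuts $c_0,\dots,c_{j-1}$ fall at the same places of $u$ in both strings, and $c_{j+1},\dots,c_M$ fall at the same places of $w$. Only blocks $j$ and $j+1$ can differ. ∎

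Unless stated otherwise, the *site* of an $\ell$-edit $uvw\to uv'w$ is $J(|u|)$.

It remains to replace blocks by small integers. Join two distinct strings of length at most $5b$ if their distance is at most $3s$. This graph has maximum degree $(\log n)^{O(1)}$. Color it greedily, and refine the coloring by length. We obtain a proper coloring $\chi$ with values in $\{1,\dots,Q\}$, where $Q=(\log n)^{O(1)}$, in which strings of different lengths have different colors. For $x\in T$, define

$$\psi(x)\triangleq\big(\chi(x[1]),\dots,\chi(x[M]),0,\dots,0\big)\in\mathbb Z^n .$$

For $x,x'\in T$ with $d(x,x')\le s$, let

$$\Delta(x,x')\triangleq\{i: x[i]\ne x'[i]\}.$$

**Lemma 6.** *If $x,x'\in T$ and $0<d(x,x')\le s$, then $\psi(x)-\psi(x')$ is nonzero, and its support is contained in $\Delta(x,x')$.*

*Proof.* The claim about the support is immediate. Suppose $\psi(x)=\psi(x')$. Then corresponding blocks have equal lengths, so they occupy the same positions in $x$ and in $x'$. By Lemma 2(1), $x[i]$ is within distance $s$ of a substring of $x'$ whose endpoints are within $s$ of those of $x'[i]$. Hence $d(x[i],x'[i])\le3s$. Since $\chi$ is proper, $x[i]=x'[i]$ for all $i$, contradicting $x\neq x'$. ∎

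## V. Uncertainty with an underlying burst-detecting code

We now impose a code on the vectors $\psi(x)$. An example shows what this code must exclude.

**Example 7.** Let $x=u\,01\,v\,0\,w$ and $x'=u\,10\,v\,w\,0$. Both $u0vw$ and $u1vw$ belong to $D^2(x)\cap D^2(x')$, so two reads do not separate $x$ from $x'$. The ambiguity arises because two of the four deletions act at the same place. The strings therefore differ by only three local changes.

Accordingly, we look for checks that detect three local changes at about the cost of locating one. A *window* is a set of at most four consecutive indices.

**Lemma 8.** *For $2\le Q\le n$ there are homomorphisms $h_e\colon\mathbb Z^n\to G_e$, $e\in\{1,2\}$, to finite abelian groups with*

$$\log|G_1|=O(\log Q),\qquad \log|G_2|\le\log n+O\big(\sqrt{\log n\log Q}\big),$$

*such that $h_e(v)\ne0$ for every nonzero $v\in\{-Q,\dots,Q\}^n$ whose support is covered by $2e-1$ windows.*

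*Proof.* Put $u_j\triangleq(Q+1)^{j\bmod4}v_j$ and $U\triangleq12(Q+1)^4$. For the vectors in question, $\sum_j|u_j|<U$.

The indices in a window carry distinct powers of $Q+1$. So if $A$ is a nonempty subset of the support that lies in one window, the term with the largest power dominates, and

$$\sum_{j\in A}u_j\ne0. \tag{6}$$

Thus $h_1(v)\triangleq\sum_ju_j\bmod U$ has the required property.

To define $h_2$, let $m\triangleq\lceil\sqrt{\log n/\log Q}\rceil$ and $L\triangleq\lceil n^{1/m}\rceil$. Let $\alpha_1,\dots,\alpha_n$ be the first $n$ vertices of a Hamiltonian path in the grid $\{0,\dots,L-1\}^m$. These points are distinct, and consecutive ones are at Euclidean distance $1$.

Choose a prime $P$ with $(17U)^m\le P\le2(17U)^m$, and an injection of $(\mathbb Z/17U\mathbb Z)^m$ into $\mathbb F_P$. Let $\theta_j\in\mathbb F_P$ be the image of $\alpha_j\bmod17U$. The value $h_2(v)$ consists of

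$$\sum_ju_j\bmod U,\qquad \sum_ju_j\alpha_j\bmod UL,\qquad \sum_ju_j\|\alpha_j\|^2\bmod UmL^2, \tag{7}$$

together with

$$\sum_jv_j\theta_j^{\,i}\in\mathbb F_P,\qquad 0\le i\le11. \tag{8}$$

Since $L\le2n^{1/m}$, we have $\log|G_2|\le\log n+O(m\log Q+(\log n)/m)$, which is the claimed bound.

Suppose that $h_2(v)=0$, where $v\neq0$ is supported on three windows. Each sum in (7), taken coordinatewise, is smaller in absolute value than its modulus. These sums therefore vanish over the integers, and

$$\sum_ju_j\|\alpha_j-\beta\|^2=0\qquad\text{for every }\beta\in\mathbb R^m. \tag{9}$$

Partition the support into nonempty sets $A_1,\dots,A_g$, with $g\le3$, each contained in a window. By (6), the integers $a_i\triangleq\sum_{j\in A_i}u_j$ are nonzero. Their sum is zero, so $g\in\{2,3\}$. After reordering, and negating $v$ if necessary, $a_1$ is negative and every other $a_i$ is at least $1$.

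Choose $\beta_i\in\{\alpha_j:j\in A_i\}$, and let $R\triangleq\max_i\|\beta_i-\beta_1\|$. For $j\in A_i$ we have $\|\alpha_j-\beta_i\|\le3$, and so

$$\Big|\,\|\alpha_j-\beta_1\|^2-\|\beta_i-\beta_1\|^2\Big|\le6R+9.$$

Taking $\beta=\beta_1$ in (9) now gives

$$R^2\le\sum_{i=2}^ga_i\|\beta_i-\beta_1\|^2\le U(6R+9),$$

whence $R\le8U$.

The points $\alpha_j$ indexed by the support are thus within distance $16U+6<17U$ of one another. They remain distinct modulo $17U$, so the corresponding $\theta_j$ are distinct. There are at most twelve of them, so the vanishing of (8) is a Vandermonde system, and it forces $v_j\equiv0\pmod P$ for all $j$. Since $P>Q$, we get $v=0$, a contradiction. ∎

**Corollary 9.** *For every fixed $s$ there are codes $C_1,C_2\subseteq T$, of redundancy $O(\log\log n)$ and at most $\log n+O(\eta)$ respectively, with the following property. If $x,x'\in C_e$ and $0<d(x,x')\le s$, then $\Delta(x,x')$ cannot be covered by $2e-1$ windows.*

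*Proof.* Let $C_e$ be a largest subset of $T$ on which $h_e\circ\psi$ is constant. Apply Lemmas 4, 6 and 8, noting that $\lambda^s$ and $Q$ are both $(\log n)^{O(1)}$. ∎

In these codes, the closest common outputs of two code-words are mixtures of their blocks. We call the maximal intervals contained in $\Delta(x,x')$ its *clusters*. The *length* of a string on a cluster is the total length of its blocks there.

**Lemma 10.** *Let $e\in\{1,2\}$ and $s\ge2e\ell$, and let $x,x'\in C_e$ be distinct. Suppose that $y$ is obtained from each of them by at most $e$ $\ell$-edits. Then:*

1. *There are exactly $e$ edits on each side and $2e$ clusters, and the site of each edit contains its own cluster.*
2. *The string $y$ has the blocks of $x'$ on the $e$ clusters of the edits applied to $x$. It has the blocks of $x$ everywhere else.*
3. *On the cluster of an edit applied to $x$, the length of $x'$ minus that of $x$ is the change in length caused by this edit. The same holds with $x$ and $x'$ exchanged.*

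*Proof.* Since $d(x,x')\le s$, both code-words have the same reference. By Lemma 5, the sites of the edits cover $\Delta(x,x')$. By Corollary 9, there are exactly $2e$ sites, each meets $\Delta(x,x')$, and no two lie in a common window. The sites are therefore pairwise disjoint and non-adjacent, and their intersections with $\Delta(x,x')$ are the clusters.

Outside the sites of the edits applied to $x$, the blocks of $y$ are those of $x$. On such a site they are those of $x'$, because no edit applied to $x'$ touches it. This proves part 2. Finally, exactly one edit alters the blocks of a given site, and it alters no other block. This proves part 3. ∎

**Corollary 11.** *In the setting of Lemma 10, the number of such strings $y$ is at most:*

1. *one, if all permitted edits shorten the string, or all lengthen it;*
2. *two, if $e=2$ and each side suffers one deletion and at most one substitution;*
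3. *six, if $e=2$ and the $\ell$-edits are arbitrary.*

*Proof.* By Lemma 10, $y$ is determined by a choice of $e$ out of the $2e$ clusters, and the clusters depend only on $x$ and $x'$. This gives part 3.

If all edits shorten the string, the chosen clusters must be exactly those on which $x'$ is shorter than $x$. Lengthening edits are symmetric, which gives part 1.

In part 2, the length differences on the four clusters are $-1,0,0,1$. The choice consists of the first cluster and one of the two with difference $0$. ∎

Part 1 is the counterpart of the lattice structure in [20]. The common output takes the shorter version of every cluster for deletions, and the longer version for insertions. It also applies to tandem duplications of bounded, possibly different, lengths.

When there are more errors, all but a negligible number of the common outputs descend from this single string.

**Lemma 12.** *Let $B\in\{D,I\}$, $e\in\{1,2\}$, $t\ge e$ and $s\ge2t$. Then*

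$$\nu(C_e,B^t)\le(1+o(1))V_{t-e}.$$

*Proof.* The case $t=e$ is Corollary 11(1), so assume $t>e$. Take distinct $x,x'\in C_e$ with a common output. Then $d(x,x')\le s$, and $\Delta\triangleq\Delta(x,x')$ has at most $4t$ elements by Lemma 5. Let $\Delta^+$ be the set of indices within distance $1$ of $\Delta$.

Describe an element of $B^t(x)$ by $t$ errors, each located at some $p\in[0,n]$. Here $p$ is the position in $x$ of the deleted symbol, or of the gap that receives the inserted symbol. These errors may be carried out in any order, and an error located at $p$ always acts within $t$ positions of $p$. By Lemma 5(2), it alters only blocks in $J(p)$, which we take as its site.

Call the error *near* if $J(p)$ meets $\Delta^+$. By Lemma 5(3), near errors have $O(b)$ possible locations. Treat $x'$ in the same way. The number of strings with a description, from either $x$ or $x'$, that has more than $e$ near errors is

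$$O\big(b^{e+1}n^{t-e-1}\big)=o(n^{t-e}).$$

Let $y$ be any other common output, and fix a description of it from each side. The sites of the near errors cover $\Delta$. By Corollary 9, there are exactly $e$ near errors on each side, and each of their sites meets $\Delta$. These sites are therefore contained in $\Delta^+$.

Apply only the near errors to $x$, and call the result $y^0$. Its blocks agree with those of $x$ outside $\Delta^+$. They agree with those of $y$ on $\Delta^+$, since the remaining errors do not touch that set. The same statements hold on the side of $x'$. As $x$ and $x'$ agree outside $\Delta^+$, both sides produce the same string. Hence

$$y^0\in B^e(x)\cap B^e(x'),\qquad y\in B^{t-e}(y^0).$$

By Corollary 11(1), $y^0$ does not depend on $y$. The lemma follows from (1). ∎

A sphere-packing argument gives a converse with the same constants.

**Lemma 13.** *Fix $B\in\{D,I\}$, $1\le e\le t$ and $\varepsilon>0$. If $1\le N\le(1-\varepsilon)V_{t-e}$, then $\rho(n,N,B^t)\ge e\log n-O(1)$.*

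*Proof.* Let $\nu(C,B^t)<N$. If distinct balanced code-words $x,x'$ had some $y\in B^e(x)\cap B^e(x')$, then all of $B^{t-e}(y)$ would lie in $B^t(x)\cap B^t(x')$. By (1), that set has at least $N$ elements, which is impossible.

The sets $B^e(x)$ of the balanced code-words are therefore disjoint. Each has $\Omega(n^e)$ elements, in a space of size $O(q^n)$. Adding the unbalanced strings, we get $|C|=O(q^n/n^e)$. ∎

We can now state the trade-off.

**Theorem 14.** *Fix $q\ge2$, $t\ge2$, $\varepsilon>0$ and $B\in\{D,I\}$.*

1. *If $N\ge(1+\varepsilon)V_{t-1}$, then $\rho(n,N,B^t)=O(\log\log n)$.*
2. *If $(1+\varepsilon)V_{t-2}\le N\le(1-\varepsilon)V_{t-1}$, then*
$$\log n-O(1)\le\rho(n,N,B^t)\le\log n+O(\eta).$$
3. *If $1\le N\le(1-\varepsilon)V_{t-2}$, then $\rho(n,N,B^t)\ge2\log n-O(1)$.*

*Proof.* Take $s=2t$. The upper bounds follow from Corollary 9 and Lemma 12, using $C_1$ in part 1 and $C_2$ in part 2. The lower bounds are Lemma 13 with $e=1$ and $e=2$. ∎

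For insertions, part 1 is already known from [18]. Parts 1 and 3 are included to show that the range in part 2 is sharp. Since $V_0=1$, the case $t=2$ gives the announced result.

**Corollary 15.** *Fix $q\geq 2$, $\varepsilon>0$ and $B\in\{D,I\}$. For all $2\le N\le(1-\varepsilon)\kappa n$,*

$$\rho(n,N,B^2)=\log n+O\big(\sqrt{\log n\,\log\log n}\big).$$

The same code handles mixed errors. Let $\mathcal S(x)$ be the set of outputs of one deletion and at most one substitution, and let $\mathcal E(x)$ be the set of outputs of at most two edits.

**Theorem 16.** *Fix $q\ge2$ and $N\geq 1$.*

1. *If $N\ge3$, then $\rho(n,N,\mathcal S)=\log n+O(\eta)$. Otherwise, $\rho(n,N,\mathcal S)\ge2\log n-O(1)$.*
2. *If $N\ge7$, then $\rho(n,N,\mathcal E)=\log n+O(\eta)$. Otherwise, $\rho(n,N,\mathcal E)\ge2\log n-O(1)$.*
3. *The least redundancy of a code of minimum edit distance at least four is $\log n+O(\eta)$.*

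*Proof.* For the upper bounds, take $C_2$ with $s=4$. Corollary 11 gives parts 1 and 2. If two distinct code-words were within distance three, their differing blocks would be covered by three sites, contrary to Corollary 9. This gives part 3.

We turn to the lower bounds. If $y\in D^1(x)\cap D^1(x')$, then the Hamming ball of radius one about $y$ has at least $n$ elements and lies in $\mathcal S(x)\cap\mathcal S(x')\subseteq\mathcal E(x)\cap\mathcal E(x')$. So in all three parts the code must correct one deletion. Counting as in Lemma 13, its redundancy is at least $\log n-O(1)$.

Suppose $N\le2$ in part 1. If $\mathcal S(x)$ meets $\mathcal S(x')$, then some $y\in D^1(x)$ and $y'\in D^1(x')$ are within Hamming distance two. Their Hamming balls of radius one share at least two strings. Hence the sets $\mathcal S(x)$ of distinct code-words must be disjoint.

For balanced $x$ we have $|\mathcal S(x)|=\Omega(n^2)$. Indeed, we may delete a symbol from any of the $\Omega(n)$ runs of its prefix of length $\lfloor3n/4\rfloor$, and substitute any symbol outside that prefix. The bound $2\log n-O(1)$ follows.

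Suppose $N\le6$ in part 2. Two strings at Hamming distance three or four have six coordinatewise mixtures within Hamming distance two of both. Two strings at smaller Hamming distance have at least $n$ common outputs. The code must therefore have Hamming distance at least five, and the Hamming bound gives $2\log n-O(1)$. ∎

## VI. Three deletions with a single read

An insertion or deletion may alter two blocks, but it changes the parity of the length of exactly one of them. A binary code on these parities therefore forces the errors between two code-words to occur in nearby pairs. Corollary 9 already excludes three such pairs.

**Theorem 17.** *For every fixed $q\ge2$, there is a code in $\Sigma^n$ that corrects three deletions and has redundancy at most*

$$4\log n+O\big(\sqrt{\log n\,\log\log n}\big).$$

*Proof.* Take $C_2$ with $s=6$. For a string $y$ divided into blocks, let

$$\pi(y)\triangleq\big(|y[1]|,\dots,|y[M]|,0,\dots,0\big)\bmod 2\ \in\mathbb F_2^n .$$

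A shortened binary BCH code [13] provides a linear map $H\colon\mathbb F_2^n\to\mathbb F_2^{3\lceil\log(n+1)\rceil}$ whose kernel has no nonzero vector of weight at most six. Let $C$ be a largest subset of $C_2$ on which $H\circ\pi$ is constant. Its redundancy is as claimed.

Suppose that distinct $x,x'\in C$ share a subsequence of length $n-3$. Then six steps, each an insertion or a deletion, lead from $x$ to $x'$. All strings on this path are within distance $6$ of $x$. Divide them into blocks using the common reference $z(x)=z(x')$.

By Lemma 5, each step alters only the two blocks of its site, and it changes their total length by one. It therefore flips exactly one coordinate of $\pi$, and that coordinate belongs to its site. So $\pi(x)-\pi(x')$ has weight at most six. It lies in the kernel of $H$, and hence is zero.

Every coordinate is thus flipped an even number of times. We may split the six steps into three pairs, so that the two steps of each pair flip the same coordinate. If that coordinate is $i$, both sites lie in $\{i-1,i,i+1\}$. Hence $\Delta(x,x')$ is covered by three windows, contradicting Corollary 9. ∎

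## Appendix: Conclusion of proof of Lemma 4

We prove (2). Fix $x\in\Sigma^n$. For each $z$ that is not a reference for $x$, fix an optimal alignment of $x$ and $z$. Consider its first stretch of $2\Lambda$ consecutive columns with more than $k$ defects, and let $f$ be the number of defects in that stretch.

Replace the part of $z$ in the stretch by the part of $x$ in the stretch. The resulting string $z^*$ satisfies

$$d(x,z^*)\le d(x,z)-f.$$

Before the stretch, every $2\Lambda$ consecutive columns contain at least $\Lambda$ matches. There are at most $n$ matches in total, so fewer than $2n+2\Lambda\le3n$ columns precede the stretch.

The string $z$ can be recovered from $z^*$ together with the following data:

- the number of symbols of $z$ before the stretch, for which there are at most $3n$ choices;
- for each of the $f$ defects, its place in the stretch, its type, and the symbol of $z$ that it holds, if any. There are at most $2\Lambda(2q+1)\le6q\Lambda$ choices per defect.

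Since $\lambda=12q\Lambda$ and $2^{-k}\le n^{-3}$, we conclude that

$$\sum_{z\text{ not a reference for }x}\lambda^{-d(x,z)}\le\sum_{z^*\in\Sigma^*}\lambda^{-d(x,z^*)}\cdot3n\sum_{f>k}\Big(\frac{6q\Lambda}{\lambda}\Big)^f=3n\,2^{-k}\,W_x\le3n^{-2}\,W_x.\qquad∎$$
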